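\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\E}{\mathbb E}
\newcommand{\my}{{m_{\cY}}}
\newcommand{\mz}{{m_{\cZ}}}

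\title{Identification via the Broadcast Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Bracher and Lapidoth's formula for the
identification (ID) capacity region of the two-receiver broadcast channel (BC)
under the average-error criterion. The result is recovered in full, with
exponentially decaying error probabilities, deterministic encoders in the
region's interior, and the strong converse. The direct part uses a new code, in
which a part of each receiver's message is the seed for hashing the other
receiver's message. The seeds are then exactly uniform, and one concentration
step bounds both kinds of error. The converse adapts a known sampling argument
for the single-user channel. The only inequalities needed are those of Hoeffding
and Cauchy--Schwarz.
\end{abstract}

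\section{Introduction}\label{sec:intro}

A receiver in Shannon's transmission problem must find out which message was
sent over a discrete memoryless channel (DMC) $W(y|x)$. In the identification
(ID) problem of Ahlswede and Dueck \cite{AD89} it is asked less. For each
message $m'$ there is an \emph{$m'$-focused party}, which must only decide
whether the transmitted message is $m'$. The party can err by rejecting $m'$
when it was sent (missed identification) or by accepting $m'$ when another
message was sent (wrong identification). With a stochastic encoder, $n$ channel
uses suffice to make both errors unlikely for $\exp(e^{nR})$ messages if $R$ is
below Shannon's capacity \cite{AD89}, and they do not suffice if $R$ is above it
\cite{HV92}.

This paper concerns the broadcast channel (BC) $W(y,z|x)$, over which one ID
message is sent to Terminal~$\cY$ and another to Terminal~$\cZ$. Under the
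\emph{average-error criterion}, a terminal's error probabilities are maximized
over its own messages and averaged over the other terminal's message. Bracher
and Lapidoth \cite{BL17} proved that the ID capacity region then comprises the
rate-pairs satisfying
\[
R_\cY\le I(P,W_\cY)\quad\text{and}\quad R_\cZ\le I(P,W_\cZ)
\]
for some input distribution $P$, where $W_\cY$ and $W_\cZ$ are the marginal
channels. We give a simpler proof of their theorem. The maximum-error
criterion, for which see \cite{VM90,Ahl08}, is not treated here.

The code of \cite{BL17} associates with each message a \emph{bin}, selected at
random from a common \emph{pool} of input sequences, and draws the codeword for
a message-pair from the intersection of the two bins. The uniform message for
one terminal thereby randomizes the transmission to the other. The analysis
first controls the sizes of the bins and of their pairwise intersections, then
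bounds the two error probabilities of a single-user code, and finally shows that
the broadcast code approximates two such codes in total variation. The later
extensions to compound \cite{RPD21} and quantum \cite{RDP23} BCs use the same
method. We keep the pool, the bins, and the idea of randomizing with the other
message, but we give the bins a structure that makes most of this analysis
unnecessary.

Our starting point is the single-user scheme of \cite{ADfb89}. There each
message $m$ has a hash function $g_m$, which maps roughly $e^{nR}$ \emph{seeds}
to a much smaller set of \emph{tags}. A random seed $v$ and its tag $g_m(v)$ are
made known to the receiver, and the $m'$-focused party checks whether the tag
equals $g_{m'}(v)$. On the BC we need one seed for each terminal, and we take it
out of the message for the other terminal. Thus, let $u$ be a part of $\my$ and
$v$ a part of $\mz$, let $g_\my$ and $h_\mz$ be the two hash functions, and send
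the codeword
\begin{equation}\label{eq:intro}
\bX\bigl(u,\,v,\,h_\mz(u),\,g_\my(v)\bigr)
\end{equation}
from a random pool with four indices. If $\mz$ is uniform, then so is $v$, which
can therefore serve as the seed for Terminal~$\cY$. The other seed $u$ costs
Terminal~$\cY$ nothing, because a party that tests for $m_\cY'$ need only
consider the one value of $u$ that is a part of $m_\cY'$. The same holds with
the terminals exchanged.

This saving is familiar from transmission over a BC whose receivers know each
other's messages \cite{Tun06,KS07,OSBB08}. That problem has the same capacity
region, and \eqref{eq:intro} shows why: in identification, the hypothesis under
test supplies the side information. To our knowledge, this connection and the
resulting ID code are new. The bins now have a fixed size, two bins of different
terminals share exactly one index, and no distribution has to be approximated.

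For the converse we follow the outline of \cite{BL17}: for each terminal, a
reliable code must often send sequences whose type has a large mutual
information, so some type serves both terminals. In \cite{BL17} the first step
goes through the homogeneous codes, regular codes, and equitype channels of
\cite{HV92}; the quantum converse in \cite{RDP23} builds on \cite{AW02} instead.
We prove this step directly by sampling from the encoder's distribution. The
technique is not ours. It is the resolvability argument of
\cite{HV93,Ste98,Hay06,Ooh13}, in the form due to Watanabe \cite{Wat22}, who
truncates the channel against one fixed output distribution. We restrict it to a
set of inputs and average over the messages. The output distribution that we
use, a mixture over types, is also known \cite{Hay09}.

After fixing notation and recalling Hoeffding's inequality, we construct in
Section~\ref{sec:DMC} an ID code for the DMC. Section~\ref{sec:BC} states the
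capacity theorem, obtains the direct part by using this code twice, and proves
the converse. Section~\ref{sec:summary} is a summary.

\subsection{Notation and Terminology}

All alphabets are finite, and logarithms are natural. Boldface letters denote
sequences of length~$n$. For a probability mass function (PMF) $P$ on $\cX$ and
a DMC $W$ from $\cX$ to $\cY$, we write $PW$ for the output PMF and $I(P,W)$ for
the mutual information. The $n$-fold products are $P^n$, $(PW)^n$, and $W^n$,
and $QW^n$ is the output PMF induced by a PMF $Q$ on $\cX^n$. For a nonnegative
function $F$ on a finite set, $F(\cD)$ is its sum over the subset $\cD$, and
$\cD^c$ is the complement of $\cD$. The type of $\bx\in\cX^n$ is $P_\bx$. The
set of all such types is $\Gamma_n$, so $|\Gamma_n|\le(n+1)^{|\cX|}$.

A message set $\cM$ \emph{supports the rate} $R$ at blocklength $n$ if either
$R>0$ and $|\cM|\ge\exp(e^{nR})$, or $R=0$ and $|\cM|=1$.

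\subsection{A Useful Bound}

\begin{proposition}[Hoeffding {\cite[Theorem~2]{Hoe63}}]\label{pr:hoeffding}
Let $S_1,\dots,S_k$ be independent random variables, each confined to an
interval of length $c>0$. For every $a>0$, the probability that their average
exceeds its mean by $a$ or more is at most $\exp(-2ka^2/c^2)$. The same bound
holds for deviations below the mean.
\end{proposition}

\section{A Seed-and-Tag ID Code for the DMC}\label{sec:DMC}

This section presents a single-user code with two spare indices, which on the
BC will carry the seed and the tag of the other terminal. We first recall what
an ID code is \cite{AD89}.

\begin{defin}\label{def:DMC}
An $(n,\cM,\lambda_1,\lambda_2)$ ID code for the DMC $W$ is a family
$\{Q_m,\cD_m\}_{m\in\cM}$ of PMFs $Q_m$ on $\cX^n$ and sets
$\cD_m\subseteq\cY^n$ such that, for all $m\in\cM$ and all $m'\ne m$,
\[
(Q_mW^n)(\cD_m^c)\le\lambda_1\quad\text{and}\quad(Q_mW^n)(\cD_{m'})\le\lambda_2 .
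\]
\end{defin}

Fix a PMF $P$ and numbers $0<R<\rho<I(P,W)$. As in Shannon's threshold decoder
\cite{Sha57}, assign to each $\bx\in\cX^n$ the set
\[
\cA(\bx)=\bigl\{\by\in\cY^n\colon W^n(\by|\bx)>e^{n\rho}(PW)^n(\by)\bigr\}.
\]
Summing the defining inequality over $\by\in\cA(\bx)$ gives
\begin{equation}\label{eq:small}
(PW)^n\bigl(\cA(\bx)\bigr)\le e^{-n\rho},\qquad\bx\in\cX^n .
\end{equation}
Next let $\bX\sim P^n$, and let $\bY$ be the channel's response. Then
$\bY\notin\cA(\bX)$ means that the IID bounded variables
$\log\bigl(W(Y_i|X_i)/(PW)(Y_i)\bigr)$, whose mean is $I(P,W)$, have average at
most $\rho$. By Proposition~\ref{pr:hoeffding} there is thus some $\gamma>0$,
independent of $n$, for which
\begin{equation}\label{eq:likely}
\E\,W^n\bigl(\cA(\bX)^c\,\big|\,\bX\bigr)\le e^{-n\gamma}.
\end{equation}
Fix any $\delta$ satisfying
\begin{equation}\label{eq:delta}
0<\delta\le\min\{\gamma/2,\ (\rho-R)/6\}.
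\end{equation}

\subparagraph*{Code Generation:} Take a set $\cV$ of seeds, a set $\cT$ of tags,
and a message set $\cM$ with
\begin{equation}\label{eq:sizes}
|\cV|=\bigl\lceil e^{n(R+3\delta)}\bigr\rceil,\qquad
|\cT|=\bigl\lceil e^{n\delta}\bigr\rceil,\qquad
2\le|\cM|\le\exp\bigl(e^{n(R+\delta)}/2\bigr).
\end{equation}
Give each message $m$ an \emph{address} $u_m$ in some finite set $\cU$. Both
$\cU$ and the addresses are arbitrary. Draw a pool of IID codewords
\[
\bX(u,v,s,t)\sim P^n,\qquad(u,v,s,t)\in\cU\times\cV\times\cT\times\cT .
\]
Independently of the pool, draw the tags $g_m(v)$, for $m\in\cM$ and $v\in\cV$,
IID and uniformly from $\cT$. The bin of $m$ is the set of $|\cV|\,|\cT|$
indices
\[
\cB_m=\bigl\{\bigl(u_m,v,s,g_m(v)\bigr)\colon v\in\cV,\ s\in\cT\bigr\}.
\]

\subparagraph*{Encoding:} To send $m$, draw a pair $(V,S)$ from $\cV\times\cT$
and transmit $\bX\bigl(u_m,V,S,g_m(V)\bigr)$. We require only that $V$ be
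uniform over $\cV$. The law of $S$ given $V$ is arbitrary and may depend on $m$,
on the pool, and on the tags. Any PMF $Q_m$ on $\cX^n$ obtained in this way is
called \emph{valid}.

\subparagraph*{Decoding:} The $m$-focused party accepts if the output lies in
\[
\cD_m=\bigcup_{b\in\cB_m}\cA\bigl(\bX(b)\bigr).
\]

\subparagraph*{Analysis of the Probabilities of Missed and Wrong Identification:}
Both kinds of error are covered by the following claim.

\begin{claim}\label{cl:DMC}
With probability greater than $1/2$, the pool and the tags are such that
$\{Q_m,\cD_m\}_{m\in\cM}$ is an $(n,\cM,12e^{-n\delta},12e^{-n\delta})$ ID code
for every choice of valid PMFs $Q_m$.
\end{claim}

\begin{proof}
Fix distinct $m,m'\in\cM$, abbreviate
$\bX_{v,s}=\bX\bigl(u_m,v,s,g_m(v)\bigr)$, and define
\[
E_v=\max_{s\in\cT}\,W^n\bigl(\cA(\bX_{v,s})^c\cup\cD_{m'}\,\big|\,\bX_{v,s}\bigr)\in[0,1],
\qquad v\in\cV .
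\]
Since $\cA(\bX_{v,s})\subseteq\cD_m$ and the seed is uniform, every valid $Q_m$
satisfies
\begin{equation}\label{eq:both}
\max\bigl\{(Q_mW^n)(\cD_m^c),\ (Q_mW^n)(\cD_{m'})\bigr\}
\le\frac1{|\cV|}\sum_{v\in\cV}E_v .
\end{equation}

Condition on $g_{m'}$ and on the codewords indexed by $\cB_{m'}$. This fixes
$\cD_{m'}$, and $(PW)^n(\cD_{m'})\le|\cV|\,|\cT|\,e^{-n\rho}$ by
\eqref{eq:small}. The tags $g_m(v)$ and the codewords outside $\cB_{m'}$ remain
independent, with their original laws. Each $E_v$ now depends only on $g_m(v)$
and on the codewords whose second index is $v$, so the variables $E_v$ are
conditionally independent.

To bound the conditional mean of $E_v$, note that $g_m(v)=g_{m'}(v)$ with
probability $1/|\cT|$; in this case we use $E_v\le1$. Given any other value of
$g_m(v)$, no index $\bigl(u_m,v,s,g_m(v)\bigr)$ lies in $\cB_{m'}$, and each
$\bX_{v,s}$ therefore has law $P^n$. Bounding the maximum over $s$ by a sum and
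using \eqref{eq:likely}, we find that the conditional mean is at most
\[
\frac1{|\cT|}+|\cT|\Bigl(e^{-n\gamma}+|\cV|\,|\cT|\,e^{-n\rho}\Bigr)
\le e^{-n\delta}+2e^{n(\delta-\gamma)}+8e^{n(R+5\delta-\rho)}
\le11e^{-n\delta},
\]
by \eqref{eq:sizes} and \eqref{eq:delta}. Proposition~\ref{pr:hoeffding} now
shows that the right-hand side of \eqref{eq:both} exceeds $12e^{-n\delta}$ with
probability at most
\[
\exp\bigl(-2|\cV|e^{-2n\delta}\bigr)\le\exp\bigl(-2e^{n(R+\delta)}\bigr),
\]
conditionally and hence also unconditionally. There are fewer than
$|\cM|^2\le\exp(e^{n(R+\delta)})$ pairs $(m,m')$, so the probability that this
happens for some pair is at most $\exp(-e^{n(R+\delta)})<1/2$.
\end{proof}

\section{Identification via the BC}\label{sec:BC}

We now turn to the BC $W(y,z|x)$, whose marginal channels are $W_\cY$ and
$W_\cZ$. The following definition is that of
\cite[Definition~8 and Remark~9]{BL17}.\footnote{Statement numbers in
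\cite{BL17} refer to the arXiv version.}

\begin{defin}\label{def:BC}
Consider PMFs $Q_{\my,\mz}$ on $\cX^n$ and sets $\cD_\my\subseteq\cY^n$ and
$\cD_\mz\subseteq\cZ^n$, indexed by $\my\in\cM_\cY$ and $\mz\in\cM_\cZ$, and
form the mixtures
\[
Q_\my=\frac1{|\cM_\cZ|}\sum_{\mz}Q_{\my,\mz},\qquad
Q_\mz=\frac1{|\cM_\cY|}\sum_{\my}Q_{\my,\mz}.
\]
These PMFs and sets are an
$(n,\cM_\cY,\cM_\cZ,\lambda_1^\cY,\lambda_2^\cY,\lambda_1^\cZ,\lambda_2^\cZ)$ ID
code for the BC if $\{Q_\my,\cD_\my\}$ is an
$(n,\cM_\cY,\lambda_1^\cY,\lambda_2^\cY)$ ID code for $W_\cY$ and
$\{Q_\mz,\cD_\mz\}$ is an $(n,\cM_\cZ,\lambda_1^\cZ,\lambda_2^\cZ)$ ID code for
$W_\cZ$. The code has rates $(R_\cY,R_\cZ)$ if $\cM_\cY$ supports $R_\cY$ and
$\cM_\cZ$ supports $R_\cZ$. Its encoder is deterministic if every $Q_{\my,\mz}$
is a point mass.

A rate-pair is achievable if, for any four positive error bounds, codes of these
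rates exist for all large $n$. The closure of the set of such pairs is the ID
capacity region $\cC$.
\end{defin}

Let $\cR$ be the set of nonnegative pairs $(R_\cY,R_\cZ)$ for which there is a
PMF $P$ on $\cX$ with
\[
R_\cY\le I(P,W_\cY)\quad\text{and}\quad R_\cZ\le I(P,W_\cZ).
\]
This set is closed, because mutual information is continuous on the compact set
of PMFs.

\begin{theorem}[Bracher and Lapidoth {\cite[Theorem~10]{BL17}}]\label{th:main}
For every BC, $\cC=\cR$.
\end{theorem}

The proof also gives the refinements in \cite[Remarks~11 and~12]{BL17}:

\begin{remark}\label{re:strong}
\begin{enumerate}
\item[(a)] The region is unchanged if all four error probabilities are required
to decay exponentially in $n$.
\item[(b)] Every pair in the interior of $\cR$ is achieved, with such decay, by
codes with deterministic encoders.
\item[(c)] If a pair lies outside $\cR$ and
$\lambda_1^\cY+\lambda_2^\cY+\lambda_1^\cZ+\lambda_2^\cZ<1$, then for all large
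$n$ no code of these rates meets these error bounds.
\end{enumerate}
\end{remark}

Section~\ref{sec:direct} proves $\cR\subseteq\cC$ along with (a) and (b), and
Section~\ref{sec:converse} proves $\cC\subseteq\cR$ along with (c).

\subsection{The Direct Part of Theorem~\ref{th:main}}\label{sec:direct}

Fix a PMF $P$ and rates satisfying
\begin{equation}\label{eq:strict}
0<R_\cY<I(P,W_\cY)\quad\text{and}\quad0<R_\cZ<I(P,W_\cZ).
\end{equation}
For each marginal channel choose $\rho$ and $\gamma$ as in
Section~\ref{sec:DMC}, and denote the corresponding threshold sets by
$\cA_\cY(\bx)$ and $\cA_\cZ(\bx)$. Choose one $\delta$ that satisfies
\eqref{eq:delta} for both.

\subparagraph*{Code Generation:} Take sets $\cU$, $\cV$, and $\cT$ of sizes
$\lceil e^{n(R_\cZ+3\delta)}\rceil$, $\lceil e^{n(R_\cY+3\delta)}\rceil$, and
$\lceil e^{n\delta}\rceil$, respectively, and let
\[
\cM_\cY=\cU\times\bigl\{1,\dots,\lceil\exp(e^{nR_\cY})\rceil\bigr\},\qquad
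\cM_\cZ=\cV\times\bigl\{1,\dots,\lceil\exp(e^{nR_\cZ})\rceil\bigr\}.
\]
These sets support the rates $R_\cY$ and $R_\cZ$. Write $u_\my$ and $v_\mz$ for
the first components of $\my$ and $\mz$. Draw the pool $\{\bX(u,v,s,t)\}$ as in
Section~\ref{sec:DMC}, and independently draw IID uniform tags
$g_\my(v)\in\cT$ and $h_\mz(u)\in\cT$ for all $\my$, $\mz$, $u$, and $v$. The
bins are
\begin{align*}
\cB_\my&=\bigl\{\bigl(u_\my,v,s,g_\my(v)\bigr)\colon v\in\cV,\ s\in\cT\bigr\},\\
\cB_\mz&=\bigl\{\bigl(u,v_\mz,h_\mz(u),t\bigr)\colon u\in\cU,\ t\in\cT\bigr\}.
\end{align*}

\subparagraph*{Encoding:} To send $(\my,\mz)$, transmit the codeword whose index
is the unique element of $\cB_\my\cap\cB_\mz$, namely,
\begin{equation}\label{eq:enc}
\bX\bigl(u_\my,\ v_\mz,\ h_\mz(u_\my),\ g_\my(v_\mz)\bigr).
\end{equation}

\subparagraph*{Decoding:} The $\my$-focused and the $\mz$-focused party accept,
respectively, on
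\[
\cD_\my=\bigcup_{b\in\cB_\my}\cA_\cY\bigl(\bX(b)\bigr)\quad\text{and}\quad
\cD_\mz=\bigcup_{b\in\cB_\mz}\cA_\cZ\bigl(\bX(b)\bigr).
\]

\subparagraph*{Analysis of the Probabilities of Missed and Wrong Identification:}
It remains to apply Claim~\ref{cl:DMC} to each terminal.

\begin{claim}\label{cl:direct}
For all large $n$, some realization of the pool and the tags makes all four
error probabilities at most $12e^{-n\delta}$.
\end{claim}

\begin{proof}
Since $\log|\cM_\cY|=e^{nR_\cY}+O(n)$, the sizes satisfy \eqref{eq:sizes} with
$R=R_\cY$ for large $n$. The pool, the tags $g_\my$, and the sets $\cD_\my$ are
then exactly those of Section~\ref{sec:DMC} for the channel $W_\cY$. If $\mz$ is
uniform over $\cM_\cZ$, then $v_\mz$ is uniform over $\cV$. By \eqref{eq:enc}
the mixture $Q_\my$ is therefore valid, with $V=v_\mz$ and $S=h_\mz(u_\my)$. So,
by Claim~\ref{cl:DMC}, both error bounds hold at Terminal~$\cY$ with probability
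greater than $1/2$. Exchanging $u$ with $v$, $s$ with $t$, and $g$ with $h$
gives the same at Terminal~$\cZ$. Two events of probability greater than $1/2$
intersect.
\end{proof}

Once the realization is fixed, the encoder \eqref{eq:enc} is deterministic. An
interior point of $\cR$ has positive coordinates and stays in $\cR$ when both
are slightly increased. It thus satisfies \eqref{eq:strict} for some $P$, and
Remark~\ref{re:strong}(b) follows.

Now take any point of $\cR$ and multiply it by a factor in $(0,1)$. If both
rates are positive, then \eqref{eq:strict} holds for some $P$. If
$R_\cY>0=R_\cZ$, then $R_\cY<I(P,W_\cY)$ for some $P$. In this case give
Terminal~$\cZ$ one message, which it always accepts, and serve Terminal~$\cY$
with the stochastic encoder of Section~\ref{sec:DMC}, taking $|\cU|=1$ and
$|\cM|=\lceil\exp(e^{nR_\cY})\rceil$. The case $R_\cZ>0=R_\cY$ is symmetric, and
$(0,0)$ is trivial. In each case the errors decay exponentially. Letting the
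factor tend to one proves $\cR\subseteq\cC$ and Remark~\ref{re:strong}(a).

\subsection{The Converse Part of Theorem~\ref{th:main}}\label{sec:converse}

We prove the strong converse in the form of \cite[Claim~15]{BL17}:

\begin{claim}\label{cl:converse}
Fix $R_\cY,R_\cZ\ge0$, $\epsilon>0$, and error bounds with
$\lambda_1^\cY+\lambda_2^\cY+\lambda_1^\cZ+\lambda_2^\cZ<1$. For all large $n$,
if an ID code of rates $(R_\cY,R_\cZ)$ meets these bounds, then some PMF $P$
satisfies
\begin{equation}\label{eq:conv}
R_\cY<I(P,W_\cY)+\epsilon\quad\text{and}\quad R_\cZ<I(P,W_\cZ)+\epsilon .
\end{equation}
\end{claim}

The claim rests on a single-user lemma, which says that a reliable code seldom
sends a sequence whose type has too little mutual information. The lemma takes
the place of \cite[Lemma~21]{BL17}, and its proof adapts that of
\cite[Theorem~1]{Wat22}.

\begin{lemma}\label{le:types}
For every DMC $W$, every $R\ge0$, and every $\eta>0$ there is a sequence
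$\xi_n\to0$ with the following property. If $\{Q_m,\cD_m\}$ is an
$(n,\cM,\lambda_1,\lambda_2)$ ID code and $\cM$ supports the rate $R$, then the
set $\cJ=\{\bx\in\cX^n\colon I(P_\bx,W)\le R-3\eta\}$ satisfies
\[
\frac1{|\cM|}\sum_{m\in\cM}Q_m(\cJ)\le\lambda_1+\lambda_2+\xi_n .
\]
\end{lemma}

\begin{proof}
We may assume $n\ge2$, and also $R\ge3\eta$, since $\cJ$ is otherwise empty.

\smallskip\noindent\emph{Truncating the channel.} Define
\[
G(\by)=e^{n(R-2\eta)}\sum_{P\in\Gamma_n}(PW)^n(\by),\qquad
K=G(\cY^n)\le(n+1)^{|\cX|}e^{n(R-2\eta)} .
\]
Let $\bx\in\cJ$ and $\bY\sim W^n(\cdot|\bx)$. The variables
$\log\bigl(W(Y_i|x_i)/(P_\bx W)(Y_i)\bigr)$ are independent, and their average
has mean $I(P_\bx,W)\le R-3\eta$. Since
$W(Y_i|x_i)/n\le(P_\bx W)(Y_i)\le1$, they lie in $[\log w,\log n]$, where $w$ is
the least positive entry of $W$. If $W^n(\bY|\bx)>G(\bY)$, then their average
exceeds $R-2\eta$. By Proposition~\ref{pr:hoeffding} this has probability at
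most
\[
\alpha_n=\exp\bigl(-2n\eta^2/\log^2(n/w)\bigr).
\]
Put $\widetilde W(\by|\bx)=\min\{W^n(\by|\bx),G(\by)\}$ for $\bx\in\cJ$ and
$\widetilde W(\by|\bx)=0$ for $\bx\notin\cJ$. The functions
$F_m(\by)=\sum_\bx Q_m(\bx)\widetilde W(\by|\bx)$ then satisfy
\begin{equation}\label{eq:F}
F_m\le Q_mW^n\ \text{ pointwise}\qquad\text{and}\qquad
F_m(\cY^n)\ge Q_m(\cJ)-\alpha_n .
\end{equation}

\smallskip\noindent\emph{Sampling.} Let $L=\lceil e^{n(R-\eta)}\rceil$, and draw
$\bX_1,\dots,\bX_L$ IID from $Q_m$. For each $\by$, the average of the
$\widetilde W(\by|\bX_\ell)$ has mean $F_m(\by)$. Its variance is at most
$G(\by)F_m(\by)/L$, because $\widetilde W^2\le G\,\widetilde W$. Two
applications of the Cauchy--Schwarz inequality give
\[
\E\sum_\by\Bigl|\frac1L\sum_{\ell=1}^L\widetilde W(\by|\bX_\ell)-F_m(\by)\Bigr|
\le\sum_\by\sqrt{G(\by)F_m(\by)/L}\le\sqrt{K/L}.
\]
To each $m$ assign one $L$-tuple of input sequences for which the sum on the
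left is at most $\sqrt{K/L}$.

\smallskip\noindent\emph{Counting.} Suppose that $m$ shares its tuple with some
$m'\ne m$. Then $\sum_\by|F_m(\by)-F_{m'}(\by)|\le2\sqrt{K/L}$, and
\eqref{eq:F} yields
\begin{align*}
Q_m(\cJ)-\alpha_n&\le F_m(\cD_m^c)+F_m(\cD_m)\\
&\le F_m(\cD_m^c)+F_{m'}(\cD_m)+2\sqrt{K/L}
\ \le\ \lambda_1+\lambda_2+2\sqrt{K/L}.
\end{align*}
There are only $|\cX|^{nL}$ tuples, so at most this many messages have a tuple
of their own, and for these we use $Q_m(\cJ)\le1$. Averaging over $m$ proves the
asserted inequality with
\[
\xi_n=\alpha_n+2\sqrt{K/L}+|\cX|^{nL}\exp(-e^{nR}).
\]
This tends to zero, because $K/L\le(n+1)^{|\cX|}e^{-n\eta}$ and
$nL=o(e^{nR})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:converse}]
Let $Q$ be the average of all the PMFs $Q_{\my,\mz}$. It is both the average of
the $Q_\my$ and the average of the $Q_\mz$. Apply Lemma~\ref{le:types} with
$\eta=\epsilon/3$ to each marginal channel, and call the two sets $\cJ_\cY$ and
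$\cJ_\cZ$. For large $n$,
\[
Q(\cJ_\cY\cup\cJ_\cZ)\le
\lambda_1^\cY+\lambda_2^\cY+\lambda_1^\cZ+\lambda_2^\cZ+\xi_n^\cY+\xi_n^\cZ<1 .
\]
Some $\bx$ thus lies in neither set, and $P=P_\bx$ satisfies \eqref{eq:conv}.
\end{proof}

Finally, let $(R_\cY,R_\cZ)$ be a nonnegative pair outside $\cR$. The continuous
function $P\mapsto\max\{R_\cY-I(P,W_\cY),\,R_\cZ-I(P,W_\cZ)\}$ is positive, so
it has a positive minimum $\epsilon$. For this $\epsilon$ no PMF satisfies
\eqref{eq:conv}, and Claim~\ref{cl:converse} gives Remark~\ref{re:strong}(c).
All achievable pairs hence lie in the closed set $\cR$. Thus $\cC\subseteq\cR$,
and Theorem~\ref{th:main} is proved.

\section{Summary}\label{sec:summary}

The average-error ID capacity region of the BC is achieved by hashing each
terminal's message with a seed taken from the other terminal's message. Neither
terminal pays for the other's seed, because that seed is a part of the message
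it is testing for. The broadcast code is then, exactly, two single-user codes on
one pool, and Claim~\ref{cl:DMC} shows that both are reliable. The strong
converse follows from a truncation of the channel, a sample from the encoder,
and the pigeonhole principle.

\begin{thebibliography}{99}\small

\bibitem{Ahl08} R.~Ahlswede, ``General theory of information transfer:
Updated,'' \emph{Discrete Appl. Math.}, vol.~156, pp.~1348--1388, 2008.

\bibitem{AD89} R.~Ahlswede and G.~Dueck, ``Identification via channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~35, pp.~15--29, 1989.

\bibitem{ADfb89} R.~Ahlswede and G.~Dueck, ``Identification in the presence of
feedback---a discovery of new capacity formulas,'' \emph{IEEE Trans. Inf.
Theory}, vol.~35, pp.~30--36, 1989.

\bibitem{AW02} R.~Ahlswede and A.~Winter, ``Strong converse for identification
via quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, pp.~569--579,
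2002.

\bibitem{BL17} A.~Bracher and A.~Lapidoth, ``Identification via the broadcast
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~3480--3501, 2017;
arXiv:1603.08244.

\bibitem{HV92} T.~S. Han and S.~Verd\'u, ``New results in the theory of
identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~38,
pp.~14--25, 1992.

\bibitem{HV93} T.~S. Han and S.~Verd\'u, ``Approximation theory of output
statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~752--772, 1993.

\bibitem{Hay06} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in
channel resolvability and identification capacity and their application to the
wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~1562--1575,
2006.

\bibitem{Hay09} M.~Hayashi, ``Information spectrum approach to second-order
coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55,
pp.~4947--4966, 2009.

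\bibitem{Hoe63} W.~Hoeffding, ``Probability inequalities for sums of bounded
random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{KS07} G.~Kramer and S.~Shamai, ``Capacity for classes of broadcast
channels with receiver side information,'' in \emph{Proc. IEEE Inf. Theory
Workshop}, 2007, pp.~313--318.

\bibitem{OSBB08} T.~J. Oechtering, C.~Schnurr, I.~Bjelakovi\'c, and H.~Boche,
``Broadcast capacity region of two-phase bidirectional relaying,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, pp.~454--458, 2008.

\bibitem{Ooh13} Y.~Oohama, ``Converse coding theorems for identification via
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~744--759, 2013.

\bibitem{RDP23} J.~Rosenberger, C.~Deppe, and U.~Pereg, ``Identification over
quantum broadcast channels,'' \emph{Quantum Inf. Process.}, vol.~22, art.~361,
2023; arXiv:2201.11056.

\bibitem{RPD21} J.~Rosenberger, U.~Pereg, and C.~Deppe, ``Identification over
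compound multiple-input multiple-output broadcast channels,'' arXiv:2110.15101.

\bibitem{Sha57} C.~E. Shannon, ``Certain results in coding theory for noisy
channels,'' \emph{Inform. Control}, vol.~1, pp.~6--25, 1957.

\bibitem{Ste98} Y.~Steinberg, ``New converses in the theory of identification
via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~984--998, 1998.

\bibitem{Tun06} E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~1469--1482, 2006.

\bibitem{VM90} B.~Verboven and E.~C. van~der Meulen, ``Capacity bounds for
identification via broadcast channels that are optimal for the determination
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, pp.~1197--1205,
1990.

\bibitem{Wat22} S.~Watanabe, ``Minimax converse for identification via
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, pp.~25--34, 2022;
arXiv:2011.14741.

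\end{thebibliography}

\end{document}
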